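# A short proof of the linear bound on birational automorphisms of varieties of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hacon, McKernan and Xu proved that, in each dimension, the order of the birational automorphism group of a variety of general type is at most a constant times its volume. We give a shorter proof, which needs neither deformation invariance of plurigenera nor the descending chain condition for volumes.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Bounded birational models. 4. A lower bound for the volume of bounded pairs. 5. Quotients of small volume. 6. Proof of (1.2) and (1.1).

## 1. Introduction

The purpose of this paper is to give a new proof of the following result. The volume $\operatorname{vol}(Y,K_Y)$ is always computed on a smooth projective model of $Y$.

**Theorem 1.1** ([HMX13, Theorem 1.1]). *For every $n\ge1$ there is a constant $c$ such that*
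$$|\operatorname{Bir}(Y)|\le c\cdot\operatorname{vol}(Y,K_Y)$$
*for all $n$-dimensional projective varieties $Y$ of general type over an algebraically closed field of characteristic zero.*

One may take $c=42$ for curves, by Hurwitz, and $c=42^2$ for surfaces, by Xiao [Xi95]. The approach in higher dimensions goes back to Tsuji [Ts00].

As for curves, one passes to the quotient. We may work over $\mathbb C$ and assume that $Y$ is its own canonical model. Let $G=\operatorname{Aut}(Y)$, let $\pi\colon Y\to X=Y/G$ be the quotient, and write $K_Y=\pi^*(K_X+\Delta)$. We call $(X,\Delta)$ a *canonical quotient*, cf. (2.2.1). Since $K_Y^n=|G|\,(K_X+\Delta)^n$, it is enough to prove:

**Theorem 1.2.** *For every $n\ge1$ there is $\delta>0$ such that $(K_X+\Delta)^n\ge\delta$ for all complex canonical quotients of dimension $n$.*

The proof in [HMX13] first shows that quotients of small volume are log birationally bounded. Its hardest part then shows that the volumes of such pairs satisfy the descending chain condition (DCC). This takes two steps. Deformation invariance of log plurigenera, proved by running a minimal model program in a family, reduces the problem to one birational class. That case is treated by taking limits of b-divisors and making a toroidal induction. Birkar has shortened the second step [Bi21, Proposition 4.2], and the DCC is now known much more generally [HMX14], [HMX16]. To our knowledge, all existing proofs of (1.1) rely on both steps.

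We replace both by a one-page argument, given in §4. Together with log birational boundedness it proves:

**Theorem 1.3.** *Fix $n\ge2$ and $A>0$. There is a constant $m_0$ with the following property. Let $(X,\Delta)$ be a complex projective log canonical pair of dimension $n$, with coefficients of the form $1-1/r$, $r\in\mathbb Z_{>0}$, such that $L=K_X+\Delta$ is ample. If $m$ is a positive integer such that $\phi_{mL}$ is birational and $(mL)^n\le A$, then $m\le m_0$.*

The remaining steps are also proved directly, and no result of [HMX13] is used. Apart from textbook material, we quote only the existence of canonical models [BCHM10] and Kawamata's subadjunction. Both are also used in [HMX13]. We do not recover the DCC or the uniform birationality statement of [HMX13, Theorem 1.4], since (1.1) needs neither. As in [HMX13], the constant $c$ is not explicit.

### 1.1. Sketch of the proof of (1.2)

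We use induction on $n$, and write $(1.1)_{<n}$ for (1.1) in dimensions less than $n$. Suppose that $L=K_X+\Delta$ has small volume. The first two steps follow the plan of [Ts00] and [HMX13].

The first step (§5) finds $m$ such that $\phi_{mL}$ is birational and $(mL)^n$ is bounded. Instead of cutting down log canonical centres through two points, we estimate the Seshadri constant of $L$ at one very general point $x$. A section vanishing to very high order at $x$ would produce a subvariety of small degree through $x$. Subadjunction and $(1.1)_{<n}$ exclude this. A count of monomials then bounds the Seshadri constant from below.

The methods of this step are known. The differentiation argument is due to Ein, Küchle and Lazarsfeld [EKL95], and the construction of the subvariety follows [ELN96] and [KS99]. The count is a simple case of work of Nakamaye [Na05] and of Ambro and Ito [AI20]. The passage from Seshadri constants to separation of points is Demailly's [De92]. Similar bounds on orders of vanishing, also using adjunction, appear in recent work on non-vanishing; see [Jet26], and compare [LA26, Lemma 5.3].

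The second step (§3) finds a bounded simple normal crossings pair $(Z,B)$, birational to $X$, such that $B$ contains the strict transform of $\Delta$ and all divisors exceptional over $X$. We start from the same restriction sequence as [HMX13, Lemma 3.2]. The required degree bound then follows from $n$ values of a Hilbert polynomial, without log canonical models.

The third step (§4) is the new one. Suppose first that $X=\mathbb P^1$ and $\Delta_i=\sum_{j=1}^s(1-1/r_{ij})x_j$, and that the degrees of $K_X+\Delta_i$ are positive and tend to zero. A subsequence of the $\Delta_i$ has a limit $\Gamma$, and $K_X+\Gamma\equiv0$. But $\Gamma\ge\Delta_i$ for large $i$, which is absurd.

In higher dimensions we push $L_i$ forward to the bounded model $Z_i$ and take the limit of the coefficients there. If $m_i\to\infty$, the Hodge index theorem shows that the resulting divisor $K_{Z_i}+\Gamma_i$ is numerically trivial. This is a condition on finitely many intersection numbers, so no invariance of plurigenera is needed. It remains to handle the divisors on $X_i$ which do not appear on $Z_i$, and there may be very many of these. However, all log discrepancies of $(Z_i,\Gamma_i)$ lie in one discrete set. This lets us compare $\Gamma_i$ with $\Delta_i$ along all of them at once.

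Taking limits of coefficients is an idea of Alexeev [Al94]. Pushing a small nef divisor to a bounded model and applying the negativity lemma is a device of Birkar [Bi19, §4].

## 2. Preliminaries

### 2.1. Notation and conventions

From now on we work over $\mathbb C$. This is enough for (1.1). Indeed, a smooth model of $Y$ and any finite set of its birational automorphisms are defined over an algebraically closed subfield which embeds in $\mathbb C$, and extending the field does not change the plurigenera.

A point is *very general* if it avoids a suitable countable union of proper closed subsets. For a $\mathbb Q$-divisor $D$ on a normal projective variety $X$, we regard $H^0(X,D)=H^0(X,\lfloor D\rfloor)$ as a space of rational functions, and $\phi_D$ is the rational map it defines. If $q\colon W\to X$ is a birational morphism and $q_*N\le D$, then $H^0(W,N)\subset H^0(X,D)$. Canonical divisors on birational varieties are defined by the same rational form.

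We use three standard facts about smooth projective varieties.

* *Kawamata–Viehweg vanishing* [La04, 9.1.18]. If $N$ is a nef and big $\mathbb Q$-divisor on $W$ whose fractional part has simple normal crossings support, then $H^i(W,K_W+\lceil N\rceil)=0$ for $i>0$.
* *The negativity lemma* [KM98, 3.39]. If $p\colon W\to Z$ is a birational morphism and $N$ is a nef $\mathbb Q$-divisor on $W$, then $N\le p^*p_*N$.
* *The Hodge index theorem* [Vo02, 6.32]. Let $H$ be ample on $Z$, where $n=\dim Z\ge2$. An $\mathbb R$-divisor $T$ with $T\cdot H^{n-1}=0$ and $T^2\cdot H^{n-2}\ge0$ is numerically trivial.

### 2.2. Log pairs

Let $\Delta$ be an $\mathbb R$-divisor on $X$, not necessarily effective, such that $K_X+\Delta$ is $\mathbb R$-Cartier. If $E$ is a prime divisor on a resolution $q\colon W\to X$, its *log discrepancy* is
$$a(E,X,\Delta)=1+\operatorname{mult}_E\bigl(K_W-q^*(K_X+\Delta)\bigr).$$
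The pair is *log canonical* if these numbers are all non-negative, and *klt* if they are all positive.

**Definition 2.2.1.** Let $Y$ be a projective variety with canonical singularities and $K_Y$ ample. Let $G\subset\operatorname{Aut}(Y)$ be a finite group, with quotient $\pi\colon Y\to X$. Put $\Delta=\sum(1-1/r_E)E$, where $r_E$ is the ramification index of $\pi$ over the prime divisor $E$. We call $(X,\Delta)$ a **canonical quotient**.

We have $K_Y=\pi^*(K_X+\Delta)$. Hence $K_X+\Delta$ is ample, and $(X,\Delta)$ is klt by [KM98, 5.20].

**Theorem 2.2.2** (Kawamata's subadjunction). *Let $Y$ be a projective klt variety and let $D\ge0$ be a $\mathbb Q$-Cartier $\mathbb Q$-divisor. Let $V$ be an irreducible component of the non-klt locus of $(Y,D)$, and suppose that $(Y,D)$ is log canonical at the generic point of $V$. Let $V^\nu$ be the normalisation. Then for every ample $\mathbb Q$-divisor $H$ on $Y$ there is a $\mathbb Q$-divisor $\Theta\ge0$ with*
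$$(K_Y+D+H)|_{V^\nu}\sim_{\mathbb Q}K_{V^\nu}+\Theta.$$

See [Ka98] and [Ko07, 8.6.1, 8.7.1]. The statement is also a special case of [FH23, Theorem 1.2]. Suppose that $K_Y+D$ is ample and $d=\dim V>0$. Pushing pluricanonical forms forward from a resolution to $V^\nu$, and letting $H$ tend to zero, we get
$$\operatorname{vol}(V,K_V)\le(K_Y+D)^d\cdot V.\tag{2.2.3}$$

### 2.3. Volumes and degrees

Let $N$ and $N'$ be nef $\mathbb Q$-divisors on a projective $n$-fold, with $N-N'$ $\mathbb Q$-linearly equivalent to an effective divisor. Replacing $N'$ by $N$ one factor at a time gives
$$N^{e}\cdot N'^{\,n-e}\le N^n\qquad(0\le e\le n).\tag{2.3.1}$$

**Lemma 2.3.2.** *Let $N$ be an ample $\mathbb Q$-divisor on a normal projective $n$-fold $X$. If $\phi_N$ is birational onto its image $X'$, then*
$$h^0(X,N)-n\le\deg X'\le N^n.$$

*Proof.* The degree of a non-degenerate variety exceeds its codimension, which gives the first inequality. On a resolution $q\colon W\to X$ of $\phi_N$, the pullback of the hyperplane class is represented by a divisor $M\le q^*N$. Thus $\deg X'=M^n\le N^n$ by (2.3.1). ∎

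We also recall a well-known fact.

**Lemma 2.3.3.** *If $Y$ is of general type, then so is every positive-dimensional subvariety through a very general point of $Y$.*

*Proof.* Consider an irreducible family of subvarieties which covers $Y$. After cutting the base by general hyperplanes, the total space is generically finite over $Y$. It is then of general type, and hence so is the general member. By noetherian induction on each component of the Hilbert scheme, the subvarieties which are not of general type therefore lie in countably many families, none of which dominates $Y$. ∎

### 2.4. Bounded pairs

Let $Z$ be a smooth projective $n$-fold, let $B=B_1+\dots+B_s$ be a reduced simple normal crossings divisor, and let $H$ be an ample $\mathbb Q$-divisor. The *numerical type* of $(Z,B,H)$ consists of $s$ and all $n$-fold intersection numbers of $K_Z,H,B_1,\dots,B_s$.

**Lemma 2.4.1.** *Fix positive integers $n$ and $e$. Let $X'\subset\mathbb P^e$ be an $n$-dimensional variety, and let $D'\subset X'$ be a closed subset which is empty or of pure dimension $n-1$. Suppose that both have degree at most $e$. Then there are a triple $(Z,B,H)$ as above and a birational morphism $g\colon Z\to X'$ such that*

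1. *$g$ maps $Z\setminus B$ isomorphically onto an open subset of $X'\setminus D'$,*
2. *$g^*\mathcal O(1)-H$ is $\mathbb Q$-linearly equivalent to an effective divisor, and*
3. *the numerical type of $(Z,B,H)$ lies in a finite set depending only on $n$ and $e$.*

*Proof.* By the theory of Chow varieties, the pairs $(X',D')$ are the fibres of finitely many families. By noetherian induction, it suffices to treat a dense open subset of the base $T$ of one irreducible family.

On the geometric generic fibre, resolution of singularities gives $g$ and $B$. Kodaira's lemma gives $H$ and a non-zero section of a multiple of $g^*\mathcal O(1)-H$. These data, and the components of $B$, spread out over a variety $T'$ dominating $T$. After shrinking $T'$, the family is smooth and every fibre is a triple satisfying (1) and (2). The numerical type is constant over $T'$, and the image of $T'$ contains a dense open subset of $T$. ∎

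## 3. Bounded birational models

In this section we prove a version of [HMX13, Theorem 3.1].

**Theorem 3.1.** *Let $(X,\Delta)$, $L$ and $m$ satisfy the hypotheses of (1.3). Then there is a triple $(Z,B,H)$ as in §2.4, with $Z$ birational to $X$, such that*

1. *every prime divisor on $Z$ outside $B$ is the strict transform of a prime divisor on $X$ outside $\operatorname{Supp}\Delta$,*
2. *if $p\colon W\to Z$ and $q\colon W\to X$ form a common resolution, then $mq^*L-p^*H$ is $\mathbb Q$-linearly equivalent to an effective divisor, and*
3. *the numerical type of $(Z,B,H)$ lies in a finite set depending only on $n$ and $A$.*

The degree of the boundary is controlled by:

**Lemma 3.2.** *Let $M$ be a big and base point free divisor on a smooth projective $n$-fold $W$. Let $D$ be a smooth divisor such that $M$ is big on each component of $D$. Then*
$$D\cdot M^{n-1}\le2^{n-1}h^0(W,K_W+D+nM).$$

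*Proof.* Put $P(t)=\chi(D,K_D+tM|_D)$. For an integer $1\le t\le n$, vanishing gives $P(t)=h^0(D,K_D+tM|_D)$ and $H^1(W,K_W+tM)=0$. The restriction sequence for $D$ then shows that
$$0\le P(t)\le h^0(W,K_W+D+tM)\le h^0(W,K_W+D+nM).$$
By Riemann–Roch, the $(n-1)$st finite difference of the polynomial $P$ is $D\cdot M^{n-1}$. That is,
$$D\cdot M^{n-1}=\sum_{t=1}^n(-1)^{n-t}\binom{n-1}{t-1}P(t),$$
and the bound follows. ∎

*Proof of (3.1).* Let $X'$ be the image of $\phi_{mL}$. By (2.3.2), it has degree at most $A$ and spans a projective space of dimension less than $A+n$.

Take a log resolution $q\colon W\to X$ of $(X,\Delta)$ such that $f\colon W\to X'$ is a morphism. Represent $f^*\mathcal O(1)$ by a divisor $M\le mq^*L$. Let $D$ be the sum of the prime divisors on $W$ which are not contracted by $f$, and which are either $q$-exceptional or strict transforms of components of $\Delta$. Further blow ups only create divisors contracted by $f$, so we may assume that $D$ is smooth.

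A general linear projection of $X'$ gives a generically finite morphism $W\to\mathbb P^n$. Its ramification divisor belongs to $|K_W+(n+1)M|$. Hence, if
$$N=2K_W+D+(2n+3)M,$$
then both $N-M$ and $N-(K_W+D+nM)$ are linearly equivalent to effective divisors.

The non-zero coefficients of $\Delta$ are at least $1/2$, so $q_*D\le2\Delta$. Therefore $q_*N\le kL$, where $k=2+(2n+3)m\le(2n+5)m$. It follows that $\phi_{kL}$ is birational, and (2.3.2) gives
$$h^0(W,K_W+D+nM)\le h^0(X,kL)\le(2n+5)^nA+n.$$
By (3.2), the degree of $D'=f(D)$ is bounded in terms of $n$ and $A$.

Apply (2.4.1) to $(X',D')$. This gives (3). It also gives (2), since $M\le mq^*L$. Finally, let $F$ be a prime divisor on $Z$ outside $B$. Then $g(F)$ is a divisor not contained in $D'$, and $X'$ is smooth at its generic point, so $f$ is an isomorphism over that point. Thus $F$ corresponds to a divisor on $W$ which is not contracted by $f$ and is not a component of $D$. By the definition of $D$, this is (1). ∎

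## 4. A lower bound for the volume of bounded pairs

*Proof of (1.3).* Suppose that pairs $(X_i,\Delta_i)$ and integers $m_i\to\infty$ satisfy the hypotheses, and put $L_i=K_{X_i}+\Delta_i$. Let $(Z_i,B_i,H_i)$ be given by (3.1), and let $p_i\colon W_i\to Z_i$ and $q_i\colon W_i\to X_i$ form a common resolution. Passing to a subsequence, we may assume that the numerical type is constant. Write $B_i=\sum_{j=1}^sB_{ij}$, and for $u\in\mathbb R^s$ put
$$\Gamma_i(u)=\sum_j(1-u_j)B_{ij}.$$
Then the polynomials
$$\ell(u)=(K_{Z_i}+\Gamma_i(u))\cdot H_i^{n-1}\qquad\text{and}\qquad Q(u)=(K_{Z_i}+\Gamma_i(u))^2\cdot H_i^{n-2}$$
do not depend on $i$.

**Step 1. The limit is numerically trivial.** Let $a_{ij}=a(B_{ij},X_i,\Delta_i)\ge0$ and $a_i=(a_{i1},\dots,a_{is})$. By (1) of (3.1),
$$P_i:=p_{i*}q_i^*L_i=K_{Z_i}+\Gamma_i(a_i).$$
The negativity lemma gives
$$q_i^*L_i\le p_i^*P_i.\tag{4.1}$$
We have $\ell(a_i)=q_i^*L_i\cdot(p_i^*H_i)^{n-1}$. So (2) of (3.1) and (2.3.1) give
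$$0\le\ell(a_i)\le m_i^{n-1}L_i^n\le A/m_i.$$
By the projection formula and (4.1),
$$Q(a_i)=p_i^*P_i\cdot q_i^*L_i\cdot(p_i^*H_i)^{n-2}\ge(q_i^*L_i)^2\cdot(p_i^*H_i)^{n-2}\ge0.$$

Each $u_j$ has a negative coefficient in $\ell$. Since $a_{ij}\ge0$ and $\ell(a_i)\ge0$, the sequence $a_i$ is bounded. We may assume that it converges to some $b\in\mathbb R_{\ge0}^s$. Then $\ell(b)=0$ and $Q(b)\ge0$. By the Hodge index theorem,
$$K_{Z_i}+\Gamma_i(b)\equiv0\qquad\text{for every }i.\tag{4.2}$$

**Step 2. The limit dominates $\Delta_i$.** Let $S$ be the set of linear combinations of $1,b_1,\dots,b_s$ with non-negative integer coefficients. It meets every bounded interval in a finite set, so there is $\eta>0$ such that
$$S\cap(1,1+\eta]=\varnothing.$$
Fix $i$ so large that $b_j\le(1+\eta)a_{ij}$ for all $j$; when $b_j=0$ this is automatic. From now on we drop the index $i$.

Let $E$ be any prime divisor on $X$, and let $1-1/r$ be its coefficient in $\Delta$, where $r=1$ is allowed. For every $u$,
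$$a(E,Z,\Gamma(u))=a(E,Z,B)+\sum_ju_j\operatorname{mult}_E(p^*B_j).$$
The numbers $a(E,Z,B)$ and $\operatorname{mult}_E(p^*B_j)$ are non-negative integers, because $Z$ is smooth and $B$ is reduced with simple normal crossings. It follows that $r\cdot a(E,Z,\Gamma(b))\in S$. It also follows, using (4.1) for the second inequality, that
$$a(E,Z,\Gamma(b))\le(1+\eta)\,a(E,Z,P-K_Z)\le(1+\eta)\,a(E,X,\Delta)=\frac{1+\eta}r.$$
By the choice of $\eta$, we conclude that
$$a(E,Z,\Gamma(b))\le\frac1r=a(E,X,\Delta).$$

As this holds for every prime divisor $E$ on $X$, we have $q_*p^*(K_Z+\Gamma(b))\ge K_X+\Delta=L$. Intersecting with $L^{n-1}$ and using (4.2), we get
$$0=p^*(K_Z+\Gamma(b))\cdot(q^*L)^{n-1}\ge L^n>0,$$
a contradiction. ∎

## 5. Quotients of small volume

**Theorem 5.1.** *Let $n\ge2$ and assume $(1.1)_{<n}$. There are constants $v>0$ and $A$ with the following property. If $(X,\Delta)$ is a canonical quotient of dimension $n$ and $L=K_X+\Delta$ satisfies $L^n\le v$, then there is a positive integer $m$ such that $\phi_{mL}$ is birational and $(mL)^n\le A$.*

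Throughout this section, $(X,\Delta)$ is a canonical quotient of dimension $n$, with quotient map $\pi\colon Y\to X=Y/G$, and $L=K_X+\Delta$. We fix $c\ge1$ for which $(1.1)_{<n}$ holds. Let $U$ be the smooth locus of $X$.

A *section of degree $k$* is an element of $H^0(X,kL)$, where $k>0$ and $kL$ is Cartier. Its order of vanishing is measured as a section of the line bundle $\mathcal O_X(kL)$. For $x\in U$ and $t>0$, let $\operatorname{Bs}_t(x)$ be the common zero locus of all sections $\sigma$, of all degrees $k$, with $\operatorname{ord}_x\sigma\ge kt$. This set contains $x$ and increases with $t$. By noetherianity, and by taking powers, it is already cut out by such sections of a single degree.

**Lemma 5.2.** *Fix $t>0$ and let $x$ be very general. Let $V$ be a subvariety with $x\in V\subset\operatorname{Bs}_t(x)$. Then every section $\sigma$ of degree $k$ satisfies*
$$\operatorname{ord}_z\sigma\ge\operatorname{ord}_x\sigma-kt\qquad\text{for all }z\in V\cap U.$$

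*Proof.* For fixed $k$ and $j$, the sections of degree $k$ and order at least $j$ at $u\in U$ are the kernel of evaluation on jets. So they form a vector bundle as $u$ varies in a dense open subset of $U$. Let $U_\infty$ be the intersection of these countably many open sets.

For each $k$, take the common zero locus in $U\times X$ of the bundle with $j=\lceil kt\rceil$, together with all the fibres over which that bundle is not defined. The intersection of these closed sets is a closed set $\mathcal B\subset U\times X$, whose fibre over each $u\in U_\infty$ is $\operatorname{Bs}_t(u)$.

As $x$ is very general, $x\in U_\infty$, and every component of $\mathcal B$ through $(x,x)$ contains the diagonal. Let $\mathcal V$ be a component containing $\{x\}\times V$. It dominates both factors.

We may assume that $\sigma\ne0$ and $j=\operatorname{ord}_x\sigma\ge kt$. Put $l=\lfloor j-kt\rfloor$. Over a neighbourhood $U'$ of $x$ with étale coordinates $u_1,\dots,u_n$, extend $\sigma$ to a family $\tau(u,z)$ of sections of degree $k$ which has order at least $j$ along the diagonal. For $|I|\le l$, the derivative $\partial_u^I\tau$ is again a family of sections of degree $k$, and it has order at least $kt$ along the diagonal. Hence it vanishes on $\mathcal V$ over $U'\cap U_\infty$, and so, by density, over all of $U'$.

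The projection $\mathcal V\to X$ is a submersion at a general point. Near that point, every vector field on $U'\times U$ is the sum of a field tangent to $\mathcal V$ and a combination of the $\partial/\partial u_i$. Suppose that a function $h$ and all the $\partial h/\partial u_i$ have order at least $e\ge1$ along $\mathcal V$. Then so do all first derivatives of $h$, and so $h$ has order at least $e+1$.

By descending induction on $|I|$, it follows that $\partial_u^I\tau$ has order at least $l+1-|I|$ along $\mathcal V$. In particular $\tau$ has order at least $l+1$ at a general point of $\mathcal V$. By semicontinuity, the same holds at every point of $\mathcal V\cap(U'\times U)$. Now restrict to $u=x$. ∎

The next lemma is the only place where the inductive hypothesis is used.

**Lemma 5.3.** *Let $0<\alpha\le1$, and let $\Lambda\subset|kL|$ be a non-empty linear system, with $kL$ Cartier. Let $V$ be an irreducible component of its base locus which contains a very general point of $X$. If every member of $\Lambda$ has multiplicity at least $k\alpha$ along $V$, then*
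$$\alpha^n\le c\,(n+1)^{n-1}L^n.$$

*Proof.* Let $d=\dim V<n$. We bound $L^d\cdot V$ from above and from below.

Starting with $C_0=X$, we construct effective cycles $C_e$ of codimension $e\le n-d$, all of whose components contain $V$. If $e<n-d$, no component of $C_e$ lies in the base locus. So we may intersect $C_e$ with a general member of $\Lambda$, and discard the components not containing $V$, to obtain $C_{e+1}$. Since $L$ is ample, each step multiplies the $L$-degree by at most $k$. It multiplies the multiplicity along $V$ by at least $k\alpha$ [Fu98, §§4.3, 12.4]. As $C_{n-d}$ is a multiple of $V$,
$$\alpha^{n-d}\,L^d\cdot V\le L^n.\tag{5.4}$$
This proves the lemma when $d=0$, so suppose that $d>0$.

Let $V'$ be a component of $\pi^{-1}(V)$ dominating $V$, and let $G'\subset G$ be its stabiliser. Since $V'$ contains a very general point of $Y$, it is of general type by (2.3.3). For the same reason, a general point of $V'$ is a smooth point of $Y$ with trivial stabiliser. Thus $\pi$ is étale there, $G'$ acts faithfully on $V'$, and $V'\to V$ has degree $|G'|$.

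Choose an integer $N>n/\alpha$. Let $D\sim_{\mathbb Q}K_Y$ be $1/(kN)$ times the sum of $N$ general members of $\pi^*\Lambda$, and let $\lambda$ be its log canonical threshold at the generic point of $V'$. Since $\operatorname{mult}_{V'}D\ge\alpha$, we have $\lambda\le n/\alpha<N$. By Bertini's theorem, $(Y,\lambda D)$ is klt outside the base locus of $\pi^*\Lambda$. As $V'$ is a component of that base locus, it is a component of the non-klt locus. By $(1.1)_{<n}$ and (2.2.3),
$$|G'|\le c\operatorname{vol}(V',K_{V'})\le c\,(1+\lambda)^dK_Y^d\cdot V'\le c\,(1+n/\alpha)^d\,|G'|\,L^d\cdot V.$$
Cancelling $|G'|$ and using (5.4), we get $\alpha^n\le c\,(\alpha+n)^dL^n\le c\,(n+1)^{n-1}L^n$. ∎

*Proof of (5.1).* Put
$$v=\frac1{c\,(n+1)^n}\qquad\text{and}\qquad C=\frac{2\,n!\,(n+1)^{n-1}}v.$$
Write $L^n=v\alpha^n$, so that $0<\alpha\le1$. Put $w=(n+1)\alpha$ and $\epsilon=\alpha/C$. Then
$$n!\,\epsilon\,w^{n-1}=\tfrac12L^n.\tag{5.5}$$
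Let $x$ be a very general point.

**Step 1. Every non-zero section of degree $k$ has order less than $kw$ at $x$.** Otherwise the $n+1$ sets
$$\operatorname{Bs}_\alpha(x)\subset\operatorname{Bs}_{2\alpha}(x)\subset\dots\subset\operatorname{Bs}_{(n+1)\alpha}(x)$$
are all proper subsets of $X$. Two consecutive ones, say $\operatorname{Bs}_t(x)$ and $\operatorname{Bs}_{t+\alpha}(x)$, then have the same dimension at $x$. So they share an irreducible component $V$ through $x$.

For a suitable $k$, the set $\operatorname{Bs}_{t+\alpha}(x)$ is the base locus of the sections of degree $k$ and order at least $k(t+\alpha)$ at $x$. By (5.2), these sections have order at least $k\alpha$ along $V$. Now (5.3) gives $\alpha^n\le\alpha^n/(n+1)$, which is absurd.

**Step 2. Every curve $R$ through $x$ satisfies $L\cdot R\ge\epsilon\operatorname{mult}_xR$.** If $R\not\subset\operatorname{Bs}_\epsilon(x)$, then some section of degree $k$ and order at least $k\epsilon$ at $x$ does not vanish identically on $R$, and the inequality follows. So it suffices to rule out $R\subset\operatorname{Bs}_\epsilon(x)$.

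Suppose that this inclusion holds. Choose coordinates $z_1,\dots,z_n$ at $x$ such that the $z_1$-axis lies in the tangent cone of $R$. Let $\sigma\ne0$ be a section of degree $k$, with order $j$ and leading form $\sigma_j$ at $x$. By (5.2), every derivative $\partial_z^I\sigma$ with $|I|<j-k\epsilon$ vanishes on $R$. The form $\partial_z^I\sigma_j$ is either zero or the leading form of this derivative, so it vanishes at $(1,0,\dots,0)$. This means that $\sigma_j$ has degree at most $k\epsilon$ in $z_1$. By Step 1, it has degree less than $kw$ in each of the other variables.

Thus every non-zero section of degree $k$ has a non-zero Taylor coefficient at one of a fixed set of at most $(k\epsilon+1)(kw+1)^{n-1}$ monomials. Hence
$$h^0(X,kL)\le(k\epsilon+1)(kw+1)^{n-1}.$$
Letting $k\to\infty$ gives $L^n\le n!\,\epsilon\,w^{n-1}$, contrary to (5.5).

**Step 3. If $m=\lfloor2n/\epsilon\rfloor+2$, then $\phi_{mL}$ is birational.** Let $q\colon W\to X$ be a log resolution of $(X,\Delta)$, and put
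$$T=K_W+\lceil(m-1)q^*L\rceil.$$
Let $\mu\colon W'\to W$ blow up two distinct very general points $x$ and $y$, with exceptional divisors $E_x$ and $E_y$. Write $L'=\mu^*q^*L$. By Step 2, both $L'-\epsilon E_x$ and $L'-\epsilon E_y$ are nef. Since $m-1>2n/\epsilon$, the divisor $(m-1)L'-nE_x-nE_y$ is nef and big. Kawamata–Viehweg vanishing gives
$$H^1(W',\mu^*T-E_x-E_y)=0.$$
So the sections of $T$ separate $x$ and $y$, and $\phi_T$ is birational.

Rounding up a multiple of $1/r$ increases it by at most $1-1/r$. Hence $\lceil(m-1)\Delta\rceil\le m\Delta$, and so $q_*T\le mL$. Therefore $\phi_{mL}$ is birational.

Finally, $L^n\le\alpha^n$ and $m\alpha\le2nC+2$. So we may take $A=(2nC+2)^n$. ∎

## 6. Proof of (1.2) and (1.1)

We prove the two theorems together, by induction on $n$. For $n=1$, both are Hurwitz's theorem. Let $n\ge2$ and assume $(1.1)_{<n}$.

*Proof of (1.2).* Let $v$ and $A$ be given by (5.1), and let $m_0\ge1$ be given by (1.3). Let $(X,\Delta)$ be a canonical quotient of dimension $n$, and put $L=K_X+\Delta$. If $L^n\le v$, then $\phi_{mL}$ is birational for some $m\le m_0$. In that case $(mL)^n\ge1$ by (2.3.2). So we may take
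$$\delta=\min(v,\,m_0^{-n}).\qquad∎$$

*Proof of (1.1).* By [BCHM10], $Y$ has a canonical model $Y'$, the Proj of its canonical ring. It has canonical singularities, $K_{Y'}$ is ample, and $\operatorname{vol}(Y,K_Y)=K_{Y'}^n$. The group $G=\operatorname{Bir}(Y)$ is finite [Ma63]. It acts on the canonical ring, and so $G=\operatorname{Aut}(Y')$. If $(X,\Delta)$ is the corresponding canonical quotient, then
$$\operatorname{vol}(Y,K_Y)=|G|\,(K_X+\Delta)^n\ge\delta\,|G|.$$
Thus (1.1) holds in dimension $n$ with $c=1/\delta$. ∎
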